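\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathrm Z}
\newcommand{\Cen}{\mathrm C}
\newcommand{\PP}{\mathrm P}
\newcommand{\NN}{\mathrm N}
\newcommand{\VV}{\mathrm V}
\newcommand{\UU}{\mathrm U}
\newcommand{\LL}{\mathrm L}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\aug}[1]{\mathrm I(#1)}
\newcommand{\augNor}[2]{\mathrm I(#1;#2)}
\newcommand{\Ese}[2]{\mathcal S(#1\mid #2)}
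\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\dG}{d}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}

\title[Groups with metacyclic central quotient]{On modular group algebras of groups with metacyclic central quotient: the isomorphism problem in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of odd characteristic $p$. We prove that every finite $p$-group with metacyclic central quotient is determined up to isomorphism by its group algebra over $k$. In particular, the Modular Isomorphism Problem has a positive answer, over all fields, for the $2$-generated $p$-groups of odd order with cyclic commutator subgroup. For $p=2$ this class contains counterexamples. For a finite $p$-group $G$ with $G'$ cyclic and any number of generators, we show that $kG$ determines $\ZZ(G)G'$ together with its subgroups $\ZZ(G)$ and $G'$ and the heights in $G$ of its elements.
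\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $G$ a finite group. A feature of $G$ is called an \emph{algebra invariant} of $kG$ if every group $H$ with $kG\cong kH$ as $k$-algebras has it too. For $p$-groups in characteristic $p$, the question whether the isomorphism type of $G$ is itself an algebra invariant goes back to the 1950s.
\begin{quote}
\textbf{Modular Isomorphism Problem}: Let $k$ be a field of characteristic $p>0$ and let $G$ and $H$ be finite $p$-groups. Does $kG\cong kH$ imply $G\cong H$?
\end{quote}
The answer is positive for abelian groups \cite{Des56}, for metacyclic groups \cite{Bag88,San96,MS25b} and for groups whose center has index $p^2$ \cite{Dre89}. For $p$ odd it is also positive for groups of class $2$ that are $2$-generated \cite{BdR21} or have cyclic center \cite{GLM24}. We refer to \cite{Mar22} for a survey and to \cite{Tuz26} for recent work on groups with short Jennings series. For $p=2$ the answer is negative \cite{GLMdR22}. The first counterexamples are $2$-generated and have cyclic commutator subgroup and dihedral central quotient; cf.\ \cite{MS25a}.

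These examples led to a study of the $2$-generated $p$-groups with cyclic commutator subgroup for $p$ odd. The non-abelian ones are classified in \cite{BGLdR21} by a vector of integers
\[
\inv(G)=(p,m,n_1,n_2,\sigma_1,\sigma_2,o_1,o_2,o_1',o_2',u_1,u_2).
\]
Garc\'ia-Lucas, del R\'io and Stanojkovski proved that all the entries other than $u_1$ and $u_2$ are algebra invariants of $kG$ \cite[Theorem~C]{GLdRS22}. For $k=\F_p$, Garc\'ia-Lucas and del R\'io then recovered $u_2$ modulo $p$ and, under additional hypotheses, $u_1$ modulo $p$ \cite{GLdR23}. They deduced that $\F_pG$ determines $G/\gamma_3(G)^p$ and $G/(G')^{p^3}$, and that it determines $G$ when $|G|\le p^{11}$. They also described groups of order $p^{12}$ which their methods do not separate. Our first result solves the problem for a larger class, over every field.

\begin{maintheorem}\label{ThmMain}
Let $k$ be a field of odd characteristic $p$ and let $G$ and $H$ be finite $p$-groups with $kG\cong kH$. If $G/\ZZ(G)$ is metacyclic, then $G\cong H$.
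\end{maintheorem}

For $p$ odd, $G/\ZZ(G)$ is metacyclic exactly when $G'$ is cyclic and $G/\ZZ(G)$ can be generated by two elements (Remark~\ref{Metacyclic}). The number of generators of $G$ itself is not restricted. The following special case answers the question left open in \cite{GLdRS22,GLdR23}.

\begin{maincorollary}\label{CorTwoGen}
Let $k$ be a field of odd characteristic $p$. Every finite $2$-generated $p$-group $G$ with $G'$ cyclic is determined up to isomorphism by $kG$. In particular, if $G$ is non-abelian, then all the entries of $\inv(G)$ are algebra invariants of $kG$.
\end{maincorollary}

By \cite{GLMdR22}, both statements fail for $p=2$. Our proof does not use the classification. We derive Theorem~\ref{ThmMain} from the next result, which applies to all $p$-groups of odd order with cyclic commutator subgroup.

\begin{maintheorem}\label{ThmHeights}
Let $k$ be a field of odd characteristic $p$ and let $G$ and $H$ be finite $p$-groups with $kG\cong kH$. If $G'$ is cyclic, then there is a group isomorphism $\theta:\ZZ(G)G'\to\ZZ(H)H'$ with the following properties:
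\begin{enumerate}[label=$(\arabic*)$]
\item $\theta(\ZZ(G))=\ZZ(H)$ and $\theta(G')=H'$.
\item For every $n\ge0$, an element $g$ of $\ZZ(G)G'$ is a $p^n$-th power in $G$ if and only if $\theta(g)$ is a $p^n$-th power in $H$.
\end{enumerate}
\end{maintheorem}

When $G/\ZZ(G)$ needs more than two generators we do not decide whether $G\cong H$.

The proof of Theorem~\ref{ThmHeights} has two ingredients. It is classical that an isomorphism $kG\to kH$ induces an isomorphism $k\ZZ(G)\to k\ZZ(H)$. We show that, under our hypotheses, the latter sends the elements of $\ZZ(G)\cap G'$ to \emph{group elements}, and that a similar statement holds for certain cosets in $\ZZ(G)$ (Proposition~\ref{Rigidity}). This is what gives information beyond residues modulo $p$. The tool is the integral logarithm of Oliver and Taylor \cite{Oli88,Tay84}. The underlying theory of $K_1$ of $p$-adic group rings has been applied before to the abelianization of the unit group of $kG$ \cite{GJJ17}. The central element to which we apply Proposition~\ref{Rigidity} is a variant of one introduced in \cite[Lemma~3.7]{GLdRS22} and exploited in \cite{GLdR23}.

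The second ingredient is a relative version of Deskins' theorem, valid for all primes. Here $kX$ denotes the $k$-span of a set $X$ of group elements.

\begin{maintheorem}\label{ThmAbelian}
Let $k$ be a field of characteristic $p>0$ and let $A$ and $B$ be finite abelian $p$-groups. For $1\le i\le l$, let $X_i\subseteq A$ and $Y_i\subseteq B$ be cosets of subgroups. If some $k$-algebra isomorphism $kA\to kB$ maps each $kX_i$ onto $kY_i$, then some group isomorphism $A\to B$ maps each $X_i$ onto $Y_i$.
\end{maintheorem}

As a further application we sharpen \cite[Theorem~A(2)]{GLdRS22}, which gives the isomorphism type of $\Cen_G(G')/G'$, by determining how this group is embedded in $G/G'$.

\begin{maincorollary}\label{CorAbelianization}
Let $k$ be a field of characteristic $p>0$ and let $G$ and $H$ be finite $p$-groups with $kG\cong kH$. Then some isomorphism $G/G'\to H/H'$ maps $\ZZ(G)G'/G'$ onto $\ZZ(H)H'/H'$. If $p$ is odd and $G'$ is cyclic, then it also maps $\Cen_G(G')/G'$ onto $\Cen_H(H')/H'$.
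\end{maincorollary}

Section~\ref{SectionPreliminaries} contains the notation, the results that we quote and two lemmas on commutative group algebras. Section~\ref{SectionGroups} is group theoretic: we show there that an isomorphism as in Theorem~\ref{ThmHeights} suffices to identify a group with metacyclic central quotient. The statements above are proved in Section~\ref{SectionProofs}.

\section{Notation and preliminaries}\label{SectionPreliminaries}

From now on $p$ is a prime, $k$ is a field of characteristic $p$, and $G$ and $H$ are finite $p$-groups. The $p$-adic valuation is $v_p$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The symbols $\gamma_i(G)$, $\Phi(G)$ and $\dG(G)$ stand for the terms of the lower central series, the Frattini subgroup and the minimum number of generators. For $n\ge0$ we put
\[
\Omega_n(G)=\GEN{g\in G: g^{p^n}=1},\quad \mho_n(G)=\GEN{g^{p^n}:g\in G},\quad \PP_n(G)=\ZZ(G)\cap\mho_n(G).
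\]
Let $\aug G$ be the augmentation ideal of $kG$ and let $\VV(kG)=1+\aug G$ be the group of normalized units. For $N$ normal in $G$, the kernel of $kG\to k(G/N)$ is denoted by $\augNor NG$.

Let $[kG,kG]$ be the span of the elements $vw-wv$ with $v,w\in kG$. It is contained in $\augNor{G'}G$. We write $v\sim w$ if $v-w\in[kG,kG]$. The conjugacy classes of $G$ form a basis of $kG/[kG,kG]$. Moreover, for $\lambda_i\in k$ and $g_i\in G$,
\begin{equation}\label{Frobenius}
v\sim\sum_i\lambda_ig_i\quad\text{implies}\quad v^{p^n}\sim\sum_i\lambda_i^{p^n}g_i^{p^n};
\end{equation}
see \cite[Lemma~2.3.1]{Pas77}. The span $\NN(G)$ of the class sums of the non-central elements is an ideal of $\ZZ(kG)$, and
\[
\ZZ(kG)=k\ZZ(G)\oplus\NN(G),\qquad \NN(G)=\ZZ(kG)\cap[kG,kG];
\]
see \cite[Section~6]{San85}. Hence every algebra isomorphism $\phi:kG\to kH$ induces an algebra isomorphism
\[
\phi_\ZZ:k\ZZ(G)\to k\ZZ(H),
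\]
where $\phi_\ZZ(w)$ is the unique element of $k\ZZ(H)$ with $\phi_\ZZ(w)\sim\phi(w)$. Its inverse is $(\phi^{-1})_\ZZ$.

The following facts can be found in \cite[Proposition~2.3]{GLdRS22} and \cite[Section~2.1]{MS25b}.

\begin{proposition}\label{Known}
Let $\phi:kG\to kH$ be an isomorphism of $k$-algebras. Then:
\begin{enumerate}[label=$(\arabic*)$]
\item $\phi(\aug G)=\aug H$ and $\phi(\augNor{G'}G)=\augNor{H'}H$.
\item $|G'|=|H'|$ and $\dG(G')=\dG(H')$.
\item $\ZZ(G)\cap G'\cong\ZZ(H)\cap H'$ and $G/\ZZ(G)G'\cong H/\ZZ(H)H'$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{FiniteField}{\rm
In proving the results of the introduction we may assume that $k$ is finite; cf.\ \cite{GLdR24}. Indeed, in each case the existence of the algebra isomorphism in the hypothesis means that a system of polynomial equations over $\F_p$ has a solution in $k$. The unknowns are the entries of the matrices of the isomorphism and of its inverse in the group bases. By the Nullstellensatz the system has a solution in the algebraic closure of $\F_p$, and hence in a finite field.
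}\end{remark}

\emph{For the rest of this section $k$ is finite.} Let $F$ be the unramified extension of $\Q_p$ with residue field $k$, let $R$ be its ring of integers and let $\sigma$ be its Frobenius automorphism. The ring $RG$ is local. The preimage $\UU(G)$ of $\VV(kG)$ in $RG$ is the group of units congruent to $1$ modulo the radical. For $w\in\UU(G)$ the series
\[
\log w=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(w-1)^j
\]
converges in $FG$. If $p$ is odd, then $\log$ and $\exp$ are mutually inverse bijections between $1+pRG$ and $pRG$.

Let $\Log w$ be the image of $\log w$ in $FG/[FG,FG]$. This space has the conjugacy classes of $G$ as an $F$-basis, and we denote their $R$-span by $\LL(G)$. Let $\Psi$ be the $\Q_p$-linear endomorphism of $FG/[FG,FG]$ induced by $\lambda g\mapsto\sigma(\lambda)g^p$, for $\lambda\in F$ and $g\in G$.

\begin{proposition}\label{Logarithm}
With this notation the following hold:
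\begin{enumerate}[label=$(\arabic*)$]
\item $\Log:\UU(G)\to FG/[FG,FG]$ is a group homomorphism.
\item $p\Log w-\Psi(\Log w)\in p\LL(G)$ for every $w\in\UU(G)$.
\item If $G$ is abelian, then every element of $\UU(G)$ of finite order and augmentation $1$ belongs to $G$.
\end{enumerate}
\end{proposition}

For (1) see \cite[Theorem~2.8]{Oli88}. Part (2) is the integrality theorem of Oliver and Taylor \cite[Theorem~6.2]{Oli88}. Part (3) is the $p$-adic form of Higman's theorem on torsion units; see \cite{Wal74} and \cite[Theorem~7.3]{Oli88}. Since $\Psi$ preserves $\LL(G)$ and $p^n-\Psi^n=\big(\sum_{i=0}^{n-1}p^i\Psi^{n-1-i}\big)(p-\Psi)$, part (2) gives
\begin{equation}\label{Integrality}
p^n\Log w\equiv\Psi^n(\Log w)\mod p\LL(G)\qquad(w\in\UU(G),\ n\ge0).
\end{equation}

We end the section with the two lemmas needed for Theorem~\ref{ThmAbelian}.

\begin{lemma}\label{Separation}
Let $B$ be a finite abelian $p$-group and let $1\ne u\in\VV(k\Omega_1(B))$. Then there is a group homomorphism $f:\VV(kB)\to B$ such that $f(u)\neq1$ and $f(\VV(kD))\subseteq D$ for every subgroup $D$ of $B$.
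\end{lemma}

\begin{proof}
Put $E=\Omega_1(B)$. Consider the $RB$-module $RB\otimes_\Z B=\bigoplus_{h\in B}Rh\otimes B$ and the derivation
\[
d:RB\to RB\otimes_\Z B,\qquad d\Big(\sum_hr_hh\Big)=\sum_hr_hh\otimes h.
\]
The map $w\mapsto w^{-1}dw$ is a homomorphism on $\UU(B)$. For $h\in E$ and $v\in\VV(kB)$, choose a lift $\tilde v\in\UU(B)$ of $v$ and let $f_h(v)\in R\otimes B$ be the component of $\tilde v^{-1}d\tilde v$ at $h$.

This does not depend on the lift. Indeed, for $w\in RB$ we have
\[
(1+pw)^{-1}d(1+pw)=\sum_{j\ge1}(-1)^{j-1}\frac{p^j}{j}\,d(w^j),
\]
where almost all terms vanish and $p^j/j\in pR$. The component of $d(w^j)$ at $h$ has the form $r\otimes h$, and it is killed by $p$ because $h^p=1$.

Thus $f_h:\VV(kB)\to R\otimes B$ is a homomorphism. An element of $\VV(kD)$ has a lift in $RD$, so $f_h(\VV(kD))\subseteq R\otimes D$.

Now lift $u$ to $\tilde u\in RE$. As $u\ne1$, some element of $E\setminus\{1\}$ occurs in $\tilde u$ with a unit coefficient, and so $d\tilde u\ne0$. Hence $\tilde u^{-1}d\tilde u$ is a non-zero element of $RE\otimes B$, that is, $f_h(u)\ne0$ for some $h\in E$. A $\Z_p$-basis of $R$ identifies $R\otimes B$ with a direct power of $B$, and each $R\otimes D$ with the same power of $D$. The composite of $f_h$ with a suitable coordinate projection is the required $f$.
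\end{proof}

Fix $l\ge0$. A \emph{marked group} is a finite abelian $p$-group $A$ with a list of subgroups $A_1,\dots,A_l$. A \emph{marked algebra} is a finite commutative $k$-algebra $S$ with a list of subalgebras $S_1,\dots,S_l$, all containing $1$. A \emph{morphism} is a homomorphism which maps the $i$-th member of one list into the $i$-th member of the other, for every $i$. Direct products of marked groups are marked componentwise, and $kA$ is marked by $kA_1,\dots,kA_l$.

The next proof is Lov\'asz's counting argument \cite{Lov67}. Homomorphism counts were brought to the Modular Isomorphism Problem in \cite{Sak20}.

\begin{lemma}\label{Cancellation}
Let $A$, $B$ and $C$ be marked groups. If $k(C\times A)\cong k(C\times B)$ as marked algebras, then $kA\cong kB$ as marked algebras.
\end{lemma}

\begin{proof}
Let $S$ be a marked algebra. As $S$ is commutative, restriction gives a bijection between finite sets of morphisms
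\[
\Hom(k(C\times A),S)\to\Hom(kC,S)\times\Hom(kA,S).
\]
The set $\Hom(kC,S)$ is not empty, since it contains the augmentation. Therefore $|\Hom(kA,S)|=|\Hom(kB,S)|$ for every $S$.

Call a morphism $f:kA\to S$ \emph{full} if $f(kA)=S$ and $f(kA_i)=S_i$ for all $i$. Each morphism to $S$ is a full morphism to exactly one marked algebra $T$ with $T\subseteq S$ and $T_i\subseteq S_i$. By induction on $\dim S+\sum_i\dim S_i$, there are as many full morphisms $kA\to S$ as full morphisms $kB\to S$. Taking $S=kB$ we obtain a full morphism $kA\to kB$. It is an isomorphism because $|A|=|B|$.
\end{proof}

\section{Finite $p$-groups with cyclic commutator subgroup and $p$ odd}\label{SectionGroups}

\emph{In this section, unless stated otherwise, $p$ is odd and $G$ is non-abelian with $G'=\GEN a$ cyclic. We write $|G'|=p^m$ and $|\ZZ(G)\cap G'|=p^t$, so that $1\le t\le m$.}

\smallskip

Such a group is regular. Consequently every element of $\mho_n(G)$ is a $p^n$-th power, and $(gh)^{p^n}\equiv g^{p^n}h^{p^n}$ modulo $\mho_n(G')$ for all $g,h\in G$; see \cite[\S~III.10]{Hup67}. Put $\Ese rn=1+r+\dots+r^{n-1}$. If $g\in G$ and $a^g=a^r$, then $r\equiv1\bmod p$, and induction on $n$ gives
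\begin{equation}\label{Formulas}
(gc)^n=g^nc^{\Ese rn}\qand[h,g^n]=[h,g]^{\Ese rn}\qquad(c\in G',\ h\in G).
\end{equation}
Moreover $v_p(\Ese rn)=v_p(n)$, and $\Ese rn$ takes every value modulo $p^m$ as $n$ varies \cite[Lemmas~2.1 and~2.2]{GLdRS22}.

\begin{lemma}\label{Basic}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item The group of automorphisms of $G'$ induced by $G$ is generated by $a\mapsto a^{1+p^t}$. Moreover $\gamma_3(G)=\mho_t(G')$ and $\Cen_G(G')'\subseteq\ZZ(G)\cap G'=\GEN{a^{p^{m-t}}}$.
\item $\{[h,g^n]:n\ge0\}=\GEN{[h,g]}$ for all $g,h\in G$. Every non-central conjugacy class of $G$ is a union of cosets of $\Omega_1(G')$.
\item The map $g\mapsto g^{p^m}$ is a homomorphism $G\to\ZZ(G)$.
\item $(gc)^{p^{m-t}}=g^{p^{m-t}}$ for all $g\in G$ and $c\in\gamma_3(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $p$-subgroup of $(\Z/p^m\Z)^\times$ is generated by $1+p^s$ for some $1\le s\le m$, and it fixes exactly $p^s$ elements of $G'$. Thus $s=t$ for the subgroup induced by $G$, and the descriptions of $\gamma_3(G)$ and $\ZZ(G)\cap G'$ follow. If $C=\Cen_G(G')$, then $[C,G,C]=1$, so $[C',G]=1$ by the Three Subgroups Lemma.

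(2) The first assertion follows from \eqref{Formulas}. It shows that the class of $h$ contains $h\GEN{[h,g]}$, which contains $h\Omega_1(G')$ if $[h,g]\neq1$.

(3) The map is a homomorphism because $\mho_m(G')=1$. It kills $G'$, so $(g^{p^m})^h=(g[g,h])^{p^m}=g^{p^m}$.

(4) Apply \eqref{Formulas}, noting that $|\gamma_3(G)|=p^{m-t}$.
\end{proof}

\begin{lemma}\label{Pair}
There are $x,y\in G$ and $z\in\ZZ(G)$ such that
\begin{equation}\label{xyz}
[y,x]=a=y^{p^t}z.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $t=m$. Some commutator generates $G'$, so $a$ is a commutator $[y,x]$ by Lemma~\ref{Basic}(2). Both $a$ and $y^{p^m}$ are central, and we are done.

Suppose that $t<m$ and put $C=\Cen_G(G')$. Choose $x$ with $a^x=a^{1+p^t}$. By Lemma~\ref{Basic}(1) we have $G=\GEN xC$ and $C'\subseteq\mho_1(G')$. As $G/\mho_1(G')$ is not abelian, there is $y\in C$ such that $[y,x]$ generates $G'$. Since $[y^i,x]=[y,x]^i$, we may assume that $[y,x]=a$. Put $z=ay^{-p^t}$. Then $z^x=a^{1+p^t}(ya)^{-p^t}=z$. For $g\in C$ the commutator $[y,g]$ lies in $\ZZ(G)\cap G'$, so $[y^{p^t},g]=[y,g]^{p^t}=1$ and $z^g=z$. Hence $z$ is central.
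\end{proof}

\emph{For the rest of the section we fix any $x,y\in G$ and $z\in\ZZ(G)$ satisfying \eqref{xyz}.} Note that $y$ commutes with $a$. We call an isomorphism $\theta:\ZZ(G)G'\to\ZZ(H)H'$ \emph{admissible} if it has properties (1) and (2) of Theorem~\ref{ThmHeights}. The next lemma reduces the construction of such an isomorphism to a problem about the centers.

\begin{lemma}\label{Extension}
Suppose that $H'=\GEN b$ has order $p^m$ and that $|\ZZ(H)\cap H'|=p^t$. Let $\theta:\ZZ(G)\to\ZZ(H)$ be an isomorphism such that
\begin{enumerate}[label=$(\alph*)$]
\item $\theta(\PP_n(G))=\PP_n(H)$ for every $n\ge0$,
\item $\theta(a^{p^{m-t}})=b^{p^{m-t}}$,
\item $\theta(z)\in b\mho_t(H)$.
\end{enumerate}
Then $\theta$ extends to an admissible isomorphism.
\end{lemma}

\begin{proof}
By (b) and Lemma~\ref{Basic}(1), $\theta$ extends to an isomorphism of abelian groups $\ZZ(G)G'\to\ZZ(H)H'$ with $\theta(a)=b$. By (c) there is $y_1\in H$ with $y_1^{p^t}=b\theta(z)^{-1}=\theta(y^{p^t})$.

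Let $g\in\ZZ(G)G'$. We must show that $g\in\mho_n(G)$ if and only if $\theta(g)\in\mho_n(H)$. By (a) we may assume that $g$ is not central. Write $g=y^{ip^t}c$ with $c\in\ZZ(G)$, so that $\theta(g)=y_1^{ip^t}\theta(c)$, and put $s=t+v_p(i)$. Modulo the centers, $g$ and $\theta(g)$ equal $a^i$ and $b^i$, and so they have order $p^{m-s}>1$. The central quotients have exponent at most $p^m$ by Lemma~\ref{Basic}(3). Hence, if $n>s$, then neither $g$ nor $\theta(g)$ is a $p^n$-th power. If $n\le s$, then $y^{ip^t}\in\mho_n(G)$ and $y_1^{ip^t}\in\mho_n(H)$, and the claim follows from (a) applied to $c$.
\end{proof}

\begin{lemma}\label{Presentation}
Suppose that $\dG(G/\ZZ(G))=2$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item Two elements $g,h$ generate $G$ modulo $\ZZ(G)$ if and only if $[g,h]$ generates $G'$.
\item $G/\ZZ(G)$ is metacyclic of order $p^{2m}$.
\item Let $\xi$ and $\eta$ be the central elements $x^{p^m}$ and $y^{p^m}$. Then $G$ has a presentation obtained from $\ZZ(G)$ by adjoining generators $x,y$ which centralize $\ZZ(G)$ and satisfy
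\[
x^{p^m}=\xi,\qquad y^{p^m}=\eta,\qquad y^x=y^{1+p^t}z.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $G=\GEN{g,h}\ZZ(G)$, then $G'$ is the normal closure of $[g,h]$. This is $\GEN{[g,h]}$, because every subgroup of $G'$ is normal in $G$. Conversely, commutation induces an alternating bilinear map on the $2$-dimensional space $G/\ZZ(G)\Phi(G)$ with values in $G'/\mho_1(G')$. Two vectors on which it does not vanish form a basis.

(2) The subgroup $N=\GEN y\ZZ(G)$ is abelian and contains $G'$, and $G=\GEN xN$ by (1). Since $y^{p^m}$ is central and $[y^j,x]=a^j$, we have $|N:\ZZ(G)|=p^m$. If $x^i\in N$ with $i>0$, then $[y,x^i]=1$, so $p^m$ divides $i$ by \eqref{Formulas}. As $x^{p^m}$ is central, $|G:N|=p^m$.

(3) The relations hold in $G$, so the group that they define maps onto $G$. In that group, $y$ and the image of $\ZZ(G)$ generate a normal subgroup of order at most $p^m|\ZZ(G)|$ and index at most $p^m$. Now apply (2).
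\end{proof}

\begin{remark}\label{Metacyclic}{\rm
Let $G$ be any finite $p$-group with $G/\ZZ(G)$ metacyclic. Then $G=\GEN gN$ for an abelian normal subgroup $N\supseteq\ZZ(G)$ with $N/\ZZ(G)$ cyclic. The map $h\mapsto[h,g]$ is an endomorphism of $N$ with image $G'$ which kills $\ZZ(G)$, so $G'$ is cyclic. Together with Lemma~\ref{Presentation}(2), this shows that for $p$ odd $G/\ZZ(G)$ is metacyclic if and only if $G'$ is cyclic and $\dG(G/\ZZ(G))\le2$.
}\end{remark}

\begin{proposition}\label{Recognition}
Suppose that $\dG(G/\ZZ(G))=\dG(H/\ZZ(H))=2$ and that there is an admissible isomorphism $\theta:\ZZ(G)G'\to\ZZ(H)H'$. Then $G\cong H$.
\end{proposition}

\begin{proof}
The element $b=\theta(a)$ generates $H'$, and $H$ has the same parameters $m$ and $t$ as $G$. Let $\xi=x^{p^m}$ and $\eta=y^{p^m}$. By Lemmas~\ref{Basic}(3) and~\ref{Presentation}(1) we have $\mho_m(G)=\GEN{\xi,\eta}\mho_m(\ZZ(G))$. As $\mho_m(G)$ and $\mho_m(H)$ are central and $\theta$ is admissible,
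\begin{equation}\label{AgemoH}
\mho_m(H)=\GEN{\theta(\xi),\theta(\eta)}\mho_m(\ZZ(H)).
\end{equation}

We claim that there are $x_1,y_1\in H$ with
\begin{equation}\label{Lift}
y_1^{p^t}=\theta(y^{p^t})\qand[y_1,x_1]=b.
\end{equation}
By Lemma~\ref{Basic}(2) it is enough to find $y_1$ satisfying the first equality and $h\in H$ such that $[y_1,h]$ generates $H'$.

\textbf{Case 1}. Suppose that $t<m$. As $\theta$ is admissible, some $y_1\in H$ satisfies the first equality. Then $b=y_1^{p^t}\theta(z)$, so $y_1$ centralizes $H'$. Choose $h$ with $b^h=b^{1+p^t}$. Then
\[
[y_1,h]^{p^t}=[y_1^{p^t},h]=[b,h]=b^{p^t}\ne1,
\]
and hence $[y_1,h]$ generates $H'$.

\textbf{Case 2}. Suppose that $t=m$. Taking $p^m$-th powers gives an epimorphism $H/\ZZ(H)\to\mho_m(H)/\mho_m(\ZZ(H))$. By Gasch\"utz's lemma \cite{Gas55}, every generating pair of a quotient of a finite $2$-generated group lifts to a generating pair of the group. So by \eqref{AgemoH} there are $h,y_1$, generating $H$ modulo $\ZZ(H)$, with $y_1^{p^m}\in\theta(\eta)\mho_m(\ZZ(H))$. After multiplying $y_1$ by a central element we have $y_1^{p^m}=\theta(\eta)$. By Lemma~\ref{Presentation}(1), $[y_1,h]$ generates $H'$. This proves the claim.

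By \eqref{Lift} we have $y_1^{p^m}=\theta(\eta)$ and $H=\GEN{x_1,y_1}\ZZ(H)$. In view of \eqref{AgemoH}, the quotient of $\mho_m(H)$ by $\GEN{\theta(\eta)}\mho_m(\ZZ(H))$ is generated by the image of $x_1^{p^m}$, and also by that of $\theta(\xi)$. Thus there are integers $\mu$ and $j$, with $p\nmid\mu$, and $c\in\ZZ(H)$ such that
\[
\theta(\xi)^\mu=y_1^{jp^m}c^{p^m}x_1^{p^m}=(y_1^jcx_1)^{p^m}.
\]
Put $x_2=y_1^jcx_1$ and $y_2=y_1^\mu$. Then $y_1^{x_2}=y_1b=y_1^{1+p^t}\theta(z)$, and therefore
\[
x_2^{p^m}=\theta(\xi)^\mu,\qquad y_2^{p^m}=\theta(\eta)^\mu,\qquad y_2^{x_2}=y_2^{1+p^t}\theta(z)^\mu.
\]
By Lemma~\ref{Presentation}(3) there is a homomorphism $G\to H$ with $x\mapsto x_2$, $y\mapsto y_2$ and $g\mapsto\theta(g)^\mu$ for $g\in\ZZ(G)$. It is surjective, and $|G|=|H|$ by Lemma~\ref{Presentation}(2).
\end{proof}

\section{Proofs of the main results}\label{SectionProofs}

By Remark~\ref{FiniteField} we assume throughout this section that $k$ is finite. We begin with Theorem~\ref{ThmAbelian} and Corollary~\ref{CorAbelianization}. We then study the map $\phi_\ZZ$, and conclude with Theorem~\ref{ThmHeights}, Theorem~\ref{ThmMain} and Corollary~\ref{CorTwoGen}.

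\begin{proof}[Proof of Theorem~\ref{ThmAbelian}]
Let $\psi:kA\to kB$ be the given isomorphism. It maps $\VV(kA)$ onto $\VV(kB)$. Since $\VV(kA)$ has the same exponent as $A$, and similarly for $B$, the groups $A$ and $B$ have the same exponent $p^e$.

\textbf{Case 1}. Suppose that all the $X_i$ and $Y_i$ are subgroups. Then $A$ and $B$ are marked groups and $\psi$ is an isomorphism of marked algebras. We show by induction on $|A|$ that $A\cong B$ as marked groups. We may assume that $e\ge1$.

Let $1\ne g\in\mho_{e-1}(A)$. Then $\psi(g)$ is a non-trivial $p^{e-1}$-th power in $\VV(kB)$, so it lies in $\VV(k\Omega_1(B))$. Let $f$ be given by Lemma~\ref{Separation} for $u=\psi(g)$. The restriction of $f\psi$ to $A$ is a morphism of marked groups $A\to B$ which sends $g$ to a non-trivial element of $\mho_{e-1}(B)$. The same holds with $A$ and $B$ interchanged.

Iterating, we get an infinite sequence of non-trivial elements, alternately in $A$ and in $B$, each of which is the image of the previous one under a morphism. Some element of $A$ occurs twice. Hence there are morphisms $\alpha:A\to B$ and $\beta:B\to A$ such that $\beta\alpha$ fixes a non-trivial element.

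Choose $n\ge1$ such that $\varepsilon=(\beta\alpha)^n$ is idempotent, and put $\beta_1=(\beta\alpha)^{2n-1}\beta$. Then $\beta_1\alpha=\varepsilon$ and $\varepsilon\beta_1=\beta_1$. Therefore $\varepsilon_1=\alpha\beta_1$ is idempotent, and $\alpha$ and $\beta_1$ restrict to mutually inverse morphisms between $\varepsilon(A)$ and $\varepsilon_1(B)$. Here subgroups are marked by intersection. An idempotent morphism splits a marked group as the direct product of its image and its kernel. So, as marked groups,
\[
A\cong C\times A^*\qand B\cong C\times B^*,\qquad\text{with }C=\varepsilon(A)\ne1.
\]
By Lemma~\ref{Cancellation}, $kA^*\cong kB^*$ as marked algebras. By induction $A^*\cong B^*$, and hence $A\cong B$ as marked groups.

\textbf{Case 2}. In general write $X_i=a_iA_i$ and $Y_i=b_iB_i$ with $A_i$ and $B_i$ subgroups. Then $\psi(a_i)\in b_i\VV(kB_i)$, and so $\psi(kA_i)=\psi(a_i)^{-1}kY_i=kB_i$. Let $\GEN c$ be cyclic of order $p^e$ and extend $\psi$ to $k(A\times\GEN c)\to k(B\times\GEN c)$ by $c\mapsto c$. The extension maps the group algebras of the subgroups $A$, $\GEN c$ and $A_i\GEN{a_ic}$ onto those of $B$, $\GEN c$ and $B_i\GEN{b_ic}$, respectively.

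By Case~1, some isomorphism $\Theta:A\times\GEN c\to B\times\GEN c$ matches these subgroups. Power automorphisms preserve all subgroups, so after composing $\Theta$ with one of them we have $\Theta(c)=c$. Finally $X_ic=A_i\GEN{a_ic}\cap Ac$ and $Y_ic=B_i\GEN{b_ic}\cap Bc$. Thus the restriction of $\Theta$ to $A$ maps each $X_i$ onto $Y_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorAbelianization}]
Since $\NN(G)\subseteq\augNor{G'}G$, the image of $\ZZ(kG)$ in $k(G/G')$ is $k(\ZZ(G)G'/G')$. By Proposition~\ref{Known}(1), an isomorphism $kG\to kH$ therefore induces an isomorphism $k(G/G')\to k(H/H')$ which maps $k(\ZZ(G)G'/G')$ onto $k(\ZZ(H)H'/H')$. Theorem~\ref{ThmAbelian} gives the first assertion.

If $p$ is odd, $G'$ is cyclic and $|\ZZ(G)\cap G'|=p^t$, then $\Cen_G(G')=\{g\in G:g^{p^t}\in\ZZ(G)G'\}$ by \cite[Lemma~4.1]{GLdRS22}. By Proposition~\ref{Known} this also holds for $H$, with the same $t$. The second assertion follows.
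\end{proof}

The next lemma is the only place where we use the integral logarithm.

\begin{lemma}\label{CentralUnits}
Let $p$ be odd, let $H$ be non-abelian with $H'$ cyclic and let $n\ge0$. Suppose that $u\in\ZZ(kH)$ has the form $u=cv^{p^n}$ with $c\in\VV(kH)'$ and $v\in\VV(kH)$. Let $u_0$ be the element of $k\ZZ(H)$ with $u-u_0\in\NN(H)$. Then the support of $u_0$ is contained in a single coset of $\PP_n(H)$.
\end{lemma}

\begin{proof}
Put $Z=\ZZ(H)$ and $P=\PP_n(H)$. We have $u_0\in\VV(kZ)$ and $u=u_0(1+s)$ with $s\in\NN(H)$. Lift $u_0$ to $\tilde u_0\in\UU(Z)$ and lift $s$ to an $R$-linear combination $\tilde s$ of class sums of non-central elements.

We first show that
\begin{equation}\label{ClassSums}
\Log(1+\tilde s)\in p\LL(H).
\end{equation}
The image of $\tilde s$ lies in $p\LL(H)$, because non-central classes have size divisible by $p$. Let $E\in RH$ be the sum of the elements of $\Omega_1(H')$. Then $E$ is central, $E^2=pE$, and $\tilde s\in E\cdot RH$ by Lemma~\ref{Basic}(2). Thus $\tilde s^j\in p^{j-1}RH$. As $p$ is odd, $j-1-v_p(j)\ge1$ for all $j\ge2$. So $\tilde s^j/j\in pRH$ for $j\ge2$, and \eqref{ClassSums} follows.

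Lift $c$ to $\tilde c\in\UU(H)'$ and $v$ to $\tilde v\in\UU(H)$. Then $\tilde u_0(1+\tilde s)\in\tilde c\,\tilde v^{p^n}(1+pRH)$. By Proposition~\ref{Logarithm}(1), \eqref{ClassSums} and \eqref{Integrality},
\[
\Log\tilde u_0\equiv p^n\Log\tilde v\equiv\Psi^n(\Log\tilde v)\mod p\LL(H).
\]
The right-hand side involves only classes contained in $\mho_n(H)$. Hence the coefficients of $\log\tilde u_0\in FZ$ at the elements of $Z\setminus P$ lie in $pR$. Choose $w\in pRZ$ with $\log\tilde u_0-w\in FP$. Then $u_1=\tilde u_0\exp(-w)$ is another lift of $u_0$ to $\UU(Z)$, and $\log u_1\in FP$.

Consider the $F$-algebra homomorphisms $\delta,\iota:FZ\to F(Z\times Z/P)$ given by
\[
\delta(g)=(g,gP)\qand\iota(g)=(g,P)\qquad(g\in Z).
\]
They commute with $\log$ and they agree on $FP$. So $\tau=\delta(u_1)\iota(u_1)^{-1}$ is an element of $\UU(Z\times Z/P)$ of augmentation $1$ with $\log\tau=0$. Some power of $\tau$ is congruent to $1$ modulo $p$, and $\log$ is injective on such elements. Thus $\tau$ has finite order. By Proposition~\ref{Logarithm}(3), $\tau=(g,z_1P)$ for some $g,z_1\in Z$. Then the support of $\delta(u_1)=\tau\iota(u_1)$ is contained in $Z\times\{z_1P\}$. This means that the support of $u_1$, and hence that of $u_0$, is contained in $z_1P$.
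\end{proof}

\begin{proposition}\label{Rigidity}
Let $p$ be odd, let $G$ and $H$ be non-abelian with cyclic commutator subgroups and let $\phi:kG\to kH$ be an algebra isomorphism. Then, for every $n\ge0$, the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\phi_\ZZ(k\PP_n(G))=k\PP_n(H)$.
\item If $z\in\ZZ(G)\cap G'\mho_n(G)$, then there is $z_1\in\ZZ(H)$ such that $\phi_\ZZ(z\,k\PP_n(G))=z_1\,k\PP_n(H)$.
\item $\phi_\ZZ$ restricts to a group isomorphism $\ZZ(G)\cap G'\to\ZZ(H)\cap H'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every element of $\PP_n(G)$ has the form $g^{p^n}$ with $g\in G$. By \eqref{Frobenius}, $\phi_\ZZ(g^{p^n})\sim\phi(g)^{p^n}\sim w$ for some $w\in k\mho_n(H)$. Comparing coefficients at central elements we get $\phi_\ZZ(g^{p^n})\in k\PP_n(H)$. The reverse inclusion follows by symmetry.

(2) Write $z=cg^{p^n}$ with $c\in G'$ and $g\in G$. Lemma~\ref{CentralUnits} applies to $\phi(z)=\phi(c)\phi(g)^{p^n}$. It shows that $\phi_\ZZ(z)\in z_1\VV(k\PP_n(H))$ for some $z_1\in\ZZ(H)$. Now use (1).

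(3) Let $z\in\ZZ(G)\cap G'$. The previous paragraph, with $n$ so large that $\mho_n(H)=1$, gives $\phi_\ZZ(z)=z_1\in\ZZ(H)$. Both $\phi(z)-1$ and $\phi(z)-z_1$ lie in $\augNor{H'}H$, so $z_1\in H'$. The same argument applies to $\phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHeights}]
If $G$ is abelian, then $G\cong H$ by \cite{Des56}. So assume that $G'=\GEN a$ has order $p^m>1$, and let $|\ZZ(G)\cap G'|=p^t$. By Proposition~\ref{Known}, $H'$ is cyclic of order $p^m$ and $|\ZZ(H)\cap H'|=p^t$. Fix an isomorphism $\phi:kG\to kH$, and fix $x,y,z$ as in Lemma~\ref{Pair}. We shall produce $b$ and $\theta$ as in Lemma~\ref{Extension}.

Let bars denote images in $\ov G=G/\gamma_3(G)$ and $\ov H=H/\gamma_3(H)$, and in their group algebras. By Lemma~\ref{Basic}(1),
\[
\augNor{\gamma_3(G)}G=(a-1)^{p^t}kG=\augNor{G'}G^{p^t},
\]
and similarly for $H$. Hence $\phi$ induces an isomorphism $\ov\phi:k\ov G\to k\ov H$. The commutator subgroups of $\ov G$ and $\ov H$ are central and cyclic of order $p^t$. By Proposition~\ref{Rigidity}(3) there is $b\in H'$ such that
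\begin{equation}\label{Defb}
\ov\phi_\ZZ(\ov a)=\ov b,
\end{equation}
and $\ov b$ generates the commutator subgroup of $\ov H$. As $\gamma_3(H)\subseteq\mho_1(H')$, we have $H'=\GEN b$.

The projection $kH\to k\ov H$ maps $[kH,kH]$ onto $[k\ov H,k\ov H]$. Its kernel is spanned by the elements $hc-h$ with $h\in H$ and $c\in\gamma_3(H)$. So \eqref{Defb} gives
\[
\phi(a)\sim b+\sum_i\lambda_i(h_ic_i-h_i)\qquad\text{with }\lambda_i\in k,\ h_i\in H,\ c_i\in\gamma_3(H).
\]
By \eqref{Frobenius} and Lemma~\ref{Basic}(4) we obtain $\phi(a^{p^{m-t}})\sim b^{p^{m-t}}$. Both $a^{p^{m-t}}$ and $b^{p^{m-t}}$ are central, and therefore
\begin{equation}\label{Power}
\phi_\ZZ(a^{p^{m-t}})=b^{p^{m-t}}.
\end{equation}

Next, $z=ay^{-p^t}$ lies in $\ZZ(G)\cap G'\mho_t(G)$. By Proposition~\ref{Rigidity}(2) there is $z_1\in\ZZ(H)$ with
\begin{equation}\label{Coset}
\phi_\ZZ(z\,k\PP_t(G))=z_1\,k\PP_t(H).
\end{equation}
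We claim that $z_1\in b\mho_t(H)$. By Lemma~\ref{Basic}(3) applied to $\ov G$, the element $\ov y^{-p^t}$ lies in $\PP_t(\ov G)$. So \eqref{Defb} and Proposition~\ref{Rigidity}(1) yield
\[
\ov\phi_\ZZ(\ov z)=\ov\phi_\ZZ(\ov a)\,\ov\phi_\ZZ(\ov y^{-p^t})\in\ov b\,k\mho_t(\ov H).
\]
On the other hand, $\ov{\phi_\ZZ(z)}$ lies in $k\ZZ(\ov H)$ and $\ov{\phi_\ZZ(z)}\sim\ov\phi(\ov z)$. Thus $\ov\phi_\ZZ(\ov z)=\ov{\phi_\ZZ(z)}$, and this element lies in $\ov{z_1}\,k\mho_t(\ov H)$ by \eqref{Coset}. Since it is not zero, the cosets $\ov b\,\mho_t(\ov H)$ and $\ov{z_1}\,\mho_t(\ov H)$ coincide. As $\gamma_3(H)\subseteq\mho_t(H)$, the claim follows.

By Proposition~\ref{Rigidity}(1), \eqref{Power} and \eqref{Coset}, the isomorphism $\phi_\ZZ$ maps the spans of the finitely many cosets
\[
\PP_n(G)\ \ (1\le p^n\le|G|),\qquad\{a^{p^{m-t}}\},\qquad z\PP_t(G)
\]
onto the spans of $\PP_n(H)$, $\{b^{p^{m-t}}\}$ and $z_1\PP_t(H)$, respectively. By Theorem~\ref{ThmAbelian}, some group isomorphism $\theta:\ZZ(G)\to\ZZ(H)$ matches these cosets. In particular $\theta(z)\in z_1\PP_t(H)\subseteq b\mho_t(H)$. So $\theta$ satisfies the hypotheses of Lemma~\ref{Extension}, and it extends to an admissible isomorphism.
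\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain} and Corollary~\ref{CorTwoGen}]
Let $G/\ZZ(G)$ be metacyclic and $kG\cong kH$. By \cite{Des56} we may assume that $G$ is not abelian. Then $G'$ is cyclic and $\dG(G/\ZZ(G))=2$, by Remark~\ref{Metacyclic}. As $H'\subseteq\Phi(H)$ and $G'\subseteq\Phi(G)$, Proposition~\ref{Known}(3) gives
\[
\dG(H/\ZZ(H))=\dG(H/\ZZ(H)H')=\dG(G/\ZZ(G)G')=2.
\]
Theorem~\ref{ThmHeights} provides an admissible isomorphism, and so $G\cong H$ by Proposition~\ref{Recognition}. This proves Theorem~\ref{ThmMain}. A $2$-generated $p$-group of odd order with cyclic commutator subgroup has metacyclic central quotient by Remark~\ref{Metacyclic}, so Corollary~\ref{CorTwoGen} follows.
\end{proof}

\end{document}
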